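\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exms}[subsection]{Examples}

\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Sg{\Sigma}
\def\Ss{\Sigma^\infty_+}
\def\Hom{\mathrm{Hom}}
\def\Map{\mathrm{Map}}
\def\Alg{\mathrm{Alg}}
\def\Sp{\mathrm{Sp}}
\def\sk{\mathit{sk}}
\def\ax{\mathrm{ax}}
\def\bPhi{\overline{\Phi}}
\def\lrto{\longrightarrow}

\begin{document}
\title{On the skeleta of $\infty$-operads and the Sullivan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 18N70, 55S10; Secondary 18N60, 55P48, 55R35}
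\keywords{Dendroidal set, skeletal filtration, Steenrod algebra, Sullivan conjecture}

\begin{abstract}We prove a form of the Sullivan conjecture for the $\infty$-operads presented by finite-dimensional normal dendroidal sets. Their spaces of operations are usually infinite-dimensional. We show that the mod $p$ cohomology of these spaces is nevertheless locally finite over the Steenrod algebra, with bounds depending only on $p$ and on the dimension. Hence the nilpotent components of finite type satisfy Miller's theorem, and the simply connected ones satisfy Serre's theorem. The results apply in particular to the mapping spaces of the $\infty$-category presented by any finite-dimensional simplicial set.\end{abstract}

\maketitle

\section*{Introduction.}

The generalized Reedy categories of Berger and Moerdijk \cite{BM} were designed to accommodate the category $\Omega$ of trees \cite{MW}, with its many automorphisms. The theory provides every dendroidal set with a skeletal filtration, and identifies the \emph{normal} dendroidal sets as those whose skeleta are obtained by attaching trees freely along their boundaries. Berger and Moerdijk expected presheaves on $\Omega$ to model topological operads, and Cisinski and Moerdijk \cite{CM1,CM2} proved that they do. The skeletal filtration is therefore a cell structure on $\infty$-operads, and an $\infty$-operad has a \emph{dimension}. It is finite-dimensional if its algebras can be axiomatized by coherence laws of bounded order, using as many colours, constants, operations and laws as one likes.

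What does finite dimension mean for the spaces of operations? The question is not answered by counting cells, because composition multiplies cells. One cell of dimension one already produces the loop space $\Omega S^2$. The loop space of any finite-dimensional complex occurs, and so does the classifying space of Thompson's group $F$. It is thus conceivable that an infinite hierarchy of coherences, such as the cell structure of $B\ZZ/p$, could be generated inside a finite-dimensional operad by means of auxiliary colours and constants.

For spaces, a fundamental consequence of finite dimension is the Sullivan conjecture, proved by Miller \cite{Mi}: a finite-dimensional complex receives no essential map from $B\ZZ/p$. Lannes and Schwartz \cite{LS} showed that, for nilpotent spaces of finite type, this property is equivalent to the \emph{local finiteness} of mod $p$ cohomology as a module over the Steenrod algebra. In this paper we prove that all spaces of operations of all finite-dimensional $\infty$-operads have locally finite cohomology. There is no assumption on the number of cells, on their arities, on fundamental groups or on connectivity, and constants are allowed. The result is uniform: on classes of a given degree, all Steenrod operations of large degree vanish, and the bound depends only on the prime and on the dimension of the operad. So the hierarchy of coherences cannot be compressed. For instance, in a given dimension only finitely many projective spaces occur as retracts of spaces of operations. We also deduce analogues of the theorems of Miller and of Serre \cite{Se}.

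The closest earlier results concern categories in which every arrow is invertible, or which have very few cells. Local finiteness for loop spaces of simply connected finite complexes is due to Lannes and Schwartz, see \cite{LS,Sc}. Bounds for $p$-th powers in the cohomology of loop spaces were obtained by Anick \cite{An} and Menichi \cite{Me}. These arguments rest on the path fibration or on the cobar construction of the base. Guba and Sapir \cite{GS} computed the homology of many of the path spaces of directed $2$-complexes. We know of no earlier result of this kind for general $\infty$-categories or for operads.

The proof rests on the fact that a rooted tree without leaves has as many edges as vertices. Its homotopy coherent form says that the space of constants with a marked edge is stably built, in finitely many steps, from spaces of constants with a marked vertex. This is the usual resolution of a cotangent complex (cf.\ \cite{Mil,HNP,Ho}), applied to an initial algebra. If local finiteness failed, the failure of lowest order, as measured by Lannes' functor $T$ \cite{La}, would behave like one additional leaf, and the count would be off by one.\vspace{1ex}

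The paper is organized as follows. Section 1 defines dimension, states the main result (Theorem \ref{main}) and gives examples. Section 2 adapts the functor $T$ to homology which is not of finite type, and Section 3 compares marked edges with marked vertices. The main theorem is proved in Section 4. Section 5 draws the homotopical consequences, and indicates what remains open.

\section{Finite-dimensional $\infty$-operads.}

Spaces are simplicial sets, and operads are coloured, symmetric and simplicial. We regard operads as $\infty$-operads by means of the equivalences of \cite{CM2,CHH}. For a space $K$, let $C_n(K)$ be the free operad with colours $0,\dots,n$ and with $K$ as space of operations $(1,\dots,n;0)$. Put $I=\Delta[1]$.

\begin{dfn}\label{cell}A \emph{cell operad of dimension $\leq d$} is an operad $\OO$ together with a filtration
$$\OO_{-1}\lrto\OO_0\lrto\cdots\lrto\OO_d=\OO,$$
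where $\OO_{-1}$ has only identity operations, and $\OO_{k-1}\to\OO_k$ is a pushout of a coproduct of maps $C_n(\partial I^k)\to C_n(I^k)$, with varying $n\geq0$. These maps are the \emph{$k$-cells} of $\,\OO$. An $\infty$-operad has \emph{dimension $\leq d$} if it is equivalent to such a cell operad.\end{dfn}

\begin{rmk}\label{dendroidal}Let $X$ be a normal dendroidal set. The $\infty$-operad presented by $X$ is the Boardman--Vogt construction $W(X)$, see \cite{CM2,HM}. By \cite[Proposition 7.2]{BM}, $\sk_v(X)$ is obtained from $\sk_{v-1}(X)$ by attaching trees with $v$ vertices along their boundaries. For such a tree $S$, with $v\geq1$, the map $W(\partial\Omega[S])\to W(\Omega[S])$ attaches one cell, namely the cube of lengths of the $v-1$ inner edges. Thus, if $X=\sk_{d+1}(X)$, then $W(X)$ is a cell operad of dimension $\leq d$. In particular, a simplicial set of dimension $\leq d+1$ presents an $\infty$-category of dimension $\leq d$.\end{rmk}

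By a \emph{space of operations} of $\OO$ we mean a homotopy orbit space
$$\OO(a_1,\dots,a_n;y)_{hG},\qquad n\geq0,$$
where $G\subset\Sg_n$ is the product of the symmetric groups on the blocks of a partition of the inputs, and inputs in the same block have the same colour. The group $G$ may be trivial. In a cell operad the symmetric groups act freely, so that we may use strict orbits.

We fix a prime $p$. Homology and cohomology have coefficients in $\FF_p$ unless otherwise stated. A module over the Steenrod algebra is \emph{locally finite} if each element generates a finite submodule.

\begin{thm}\label{main}For all $d,n\geq1$ there is an integer $N=N(p,d,n)$ with the following property. If $\,Y$ is a space of operations of an $\infty$-operad of dimension $\leq d$, and $x\in H^n(Y)$, then
\begin{enumerate}\item[(i)]$x^{p^{nd}}=0$;
\item[(ii)]$\theta x=0$ for every Steenrod operation $\theta$ of degree $>N$.\end{enumerate}
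In particular, $H^*(Y)$ is locally finite.\end{thm}

The proof occupies Sections 2--4. The following examples show the range of spaces to which the theorem applies.

\begin{exms}\label{examples}(a) Take one colour and one unary $1$-cell with both ends at the identity. The space of unary operations is the James construction on the circle, equivalent to $\Omega S^2$.\vspace{1ex}

(b) Let $K$ be a complex of dimension $\leq d+1$ with one vertex, where $d\geq 1$. Take a unary $(k-1)$-cell for each $k$-cell of $K$, $k\geq1$, and adjoin a left and a right homotopy inverse to each generating $0$-cell. This gives a monoid of dimension $\leq d$ equivalent to $\Omega K$.\vspace{1ex}

(c) Take one unary $0$-cell $e$ and a $1$-cell from $ee$ to $e$. The component of $e$ is a classifying space for Thompson's group $F$. The other diagram groups arise in the same way, see \cite{Fa,GS}.\vspace{1ex}

(d) Take one constant, one binary $0$-cell, and a $1$-cell joining the latter to its transpose. The space $A$ of constants satisfies $A\simeq *\sqcup(S^1\times_{\Sg_2}A^2)$. Its components are iterated extended powers of unbounded dimension.\vspace{1ex}

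(e) Let $\OO$ be a cell operad of dimension $\leq d$, and let $A$ be an $\OO$-algebra built from free cells of dimension $\leq d$. Attaching these cells to $\OO$ in arity $0$ gives a cell operad of dimension $\leq d$ whose constants form $A$. So the theorem applies to $A$.\vspace{1ex}

(f) Normality cannot be dropped from Remark \ref{dendroidal}. The quotient of the binary corolla by its automorphism group is $1$-skeletal. It presents the free $\infty$-operad on a coherently commutative binary operation, for which $\OO(a,a;y)_{h\Sg_2}\simeq\mathbb{RP}^\infty$.\end{exms}

\section{Lannes' functor on homology.}

Let $\UU$ be the category of unstable modules over the Steenrod algebra, and let $F(n)\in\UU$ be free on a generator of degree $n$. Lannes' functor $T:\UU\to\UU$ is left adjoint to $-\otimes H^*(B\ZZ/p)$. It splits as $T=\mathrm{id}\oplus\overline T$. We use three of its properties, for which see \cite{La} and \cite[Chapters 3 and 6]{Sc}:
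\begin{enumerate}\item[(T1)]$T$ is exact;
\item[(T2)]the canonical map $T(L\otimes L')\to TL\otimes TL'$ is an isomorphism;
\item[(T3)]$\overline TL=0$ if and only if $L$ is locally finite.\end{enumerate}

Spaces of operations need not be of finite type, so the K\"unneth formula is available only in homology. We therefore transpose $T$ to homology, where its values are towers. A tower of vector spaces $(V^N)_{N\geq0}$ is \emph{pro-zero} if for each $N$ some map $V^{N'}\to V^N$ vanishes. Exactness and isomorphisms of towers are understood in the abelian category of pro-vector spaces. Note that a levelwise direct sum of arbitrarily many copies of one pro-zero tower is pro-zero.

\begin{lma}\label{towers}A tower $(V^N)$ of $\,\FF_p$-vector spaces is pro-zero if and only if $\,\varinjlim_N(V^N)^*=0$.\end{lma}

\begin{proof}Necessity is clear. Suppose that for some $N$ and all $k\geq N$ there is a non-zero vector $v_k$ in the image of $V^k\to V^N$. Either some vector occurs infinitely often among the $v_k$, or infinitely many of them are linearly independent. In both cases some linear form on $V^N$ is non-zero on infinitely many $v_k$. This form survives in the colimit.\end{proof}

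Since $(V^N)\mapsto\varinjlim(V^N)^*$ is exact, it follows that this functor detects exactness and isomorphisms.

\subsection{The towers $\Phi$.}Let $\VV$ be the category of non-negatively graded right modules $M$ over the Steenrod algebra whose degreewise dual $M^*$ is unstable. It contains the homology of every space. It is closed under direct sums, subquotients, tensor products and suspension. The functor $M\mapsto M_m$ is represented by a finite module $G(m)$, dual to the Brown--Gitler module $J(m)$.

Let $B=H_*(B\ZZ/p)$, with basis $b_r\in B_r$, and let $B^N$ be the subcoalgebra of elements of degree $\leq N$. For $M\in\VV$ and $m\geq0$, define a tower $\Phi_m(M)$ by
$$\Phi_m^N(M)=\Hom_\VV(B^N\otimes G(m),M).$$
The splitting of $B^N$ into $\FF_p$ and its part $\overline B{}^N$ of positive degree gives
$$\Phi_m(M)=M_m\oplus\bPhi_m(M).$$
We put $\Phi_m=\bPhi_m=0$ for $m<0$. These functors commute levelwise with direct sums and are levelwise left exact. Moreover, $\bPhi_m$ vanishes on modules concentrated in degree $0$. The coproduct of $B^N$ and the canonical maps $G(i+j)\to G(i)\otimes G(j)$ define a map of towers
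$$\kappa:\bigoplus_{i+j=m}\Phi_i(M)\otimes\Phi_j(M')\lrto\Phi_m(M\otimes M'),$$
which is compatible with the projections onto $M$, $M'$ and $M\otimes M'$.

\begin{lma}\label{Phi}Let $M,M'$ be arbitrary objects of $\,\VV$.
\begin{enumerate}\item[(i)]The dual $M^*$ is locally finite if and only if all $\,\bPhi_m(M)$ are pro-zero.
\item[(ii)]The functors $\Phi_m$ and $\bPhi_m$ are exact.
\item[(iii)]The map $\kappa$ is an isomorphism.
\item[(iv)]There are isomorphisms $\bPhi_m(\Sg^kM)\cong\bPhi_{m-k}(M)$.\end{enumerate}\end{lma}

\begin{proof}For $W\in\VV$, let $\tau_W$ be the colimit-preserving functor from $\UU$ to vector spaces with $\tau_W(F(n))=W_n$, naturally in $F(n)$. It preserves colimits in $W$ as well. Evaluation on the modules $F(n)$ shows that
$$\tau_{G(m)}(L)=L^m\quad\text{and}\quad\tau_{B\otimes G(m)}(L)=(TL)^m.$$
The natural map $\tau_W(M^*)\to\Hom_\VV(W,M)^*$ is bijective for $W=G(m)$. Both sides are right exact in $W$, so it is bijective for every finite $W$. Taking the colimit over $W=B^N\otimes G(m)$ gives
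\begin{equation}\label{dual}(TM^*)^m\cong\varinjlim_N\Phi_m^N(M)^*,\end{equation}
compatibly with the splittings. Thus (i) and (ii) follow from Lemma \ref{towers}, (T3) and (T1).

Suppose that $M$ and $M'$ are of finite type. Then all terms of the towers are finite-dimensional, and under (\ref{dual}) the transpose of $\kappa$ is the map of (T2). So (iii) holds in this case. It holds in particular for $M=M'=Z$, where $Z=\bigoplus_{n\geq0}F(n)^*$, and hence when $M$ and $M'$ are arbitrary direct sums of copies of $Z$. A linear form on $M_n$ defines a map $M\to F(n)^*$. The coordinate forms of a homogeneous basis of $M$ therefore embed $M$ in a direct sum of copies of $Z$. So every object of $\VV$ is the kernel of a map between two such sums. Source and target of $\kappa$ are left exact in each variable, and (iii) follows.

Finally, (iv) is the case $M'=\Sg^k\FF_p$ of (iii), because $\bPhi_*(\Sg^k\FF_p)$ is pro-zero by (i).\end{proof}

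The next lemma extracts the failure of local finiteness of lowest order, in the spirit of Schwartz's nilpotent filtration \cite{Sc}. Its point is that this failure is not seen in tensor products of two or more factors.

\begin{lma}\label{defect}Let $M\in\VV$ be such that $M_0=0$ and $M^*$ is not locally finite. Put $P=\bigoplus_{j\geq2}M^{\otimes j}$. There exist $m\geq0$ and a levelwise quotient $D$ of the functor $\bPhi_m$, commuting levelwise with direct sums, such that
\begin{enumerate}\item[(i)]$\bPhi_i(M)$ and $\bPhi_i(P)$ are pro-zero for $i<m$;
\item[(ii)]$D(P)$ is pro-zero, whereas $D(M)$ is not.\end{enumerate}\end{lma}

\begin{proof}Let $m$ be the least integer for which $\bPhi_m(M)$ is not pro-zero.

Suppose first that $m>0$, and take $D=\bPhi_m$. Then $\Phi_0(M)$ is pro-zero. By Lemma \ref{Phi}(iii), the graded tower $\bPhi_*(M^{\otimes j})$ is a sum of $j$-fold tensor products of $M$ and $\bPhi_*(M)$, each with at least one factor of the second kind. It is therefore pro-zero in degrees $<m+j-1$. This deals with the finitely many summands of $P$ with $2\leq j\leq m$. The other summands add up to
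$$M^{\otimes(m+1)}\otimes\bigoplus_{j\geq0}M^{\otimes j},$$
and $\Phi_*$ of this module is pro-zero in degrees $\leq m$, again by Lemma \ref{Phi}(iii). So $\bPhi_i(P)$ is pro-zero for all $i\leq m$.

Suppose now that $m=0$. Then (i) is vacuous, and $\bPhi{}_0^N(L)=\Hom_\VV(\overline B{}^N,L)$. For $N\geq r\geq1$, let $D_r^N(L)\subset L_r$ be the image of evaluation at $b_r$. These subspaces decrease with $N$. If for every $r$ the spaces $D_r^N(M)$ were eventually zero, then $\bPhi_0(M)$ would be pro-zero. Let $r$ be the least index for which they are not, and take $D=D_r$, on the levels $N\geq r$.

The summands $M^{\otimes j}$ with $j>r$ vanish in degree $r$. Let $2\leq j\leq r$, and choose $N\geq r$ with $D_s^N(M)=0$ for $0<s<r$. By Lemma \ref{Phi}(iii) there is $N'$ such that every map $B^{N'}\to M^{\otimes j}$ restricts on $B^N$ to a sum of maps $\kappa(f_1\otimes\cdots\otimes f_j)$, with $f_i:B^N\to M$. The value of such a map at $b_r$ is a linear combination of tensors
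$$f_1(b_{r_1})\otimes\cdots\otimes f_j(b_{r_j}),\qquad r_1+\cdots+r_j=r.$$
Some $r_i$ is smaller than $r$, and the corresponding factor vanishes. Hence $D^{N'}_r(M^{\otimes j})=0$. Only finitely many $j$ are involved, so $D(P)$ is pro-zero.\end{proof}

\section{Marked edges and marked vertices.}

Let $\OO$ be a cell operad of dimension $\leq d$. We write
$$A(y)=\OO(\,;y)\quad\text{and}\quad U(a,y)=\OO(a;y)$$
for its spaces of constants and of unary operations. A constant may be pictured as a tree without leaves whose vertices are labelled by cells. Cutting such a tree at an edge leaves a constant above the edge and a unary operation below it. Removing a vertex leaves several constants and one unary operation. Accordingly, for each colour $y$ we put
\begin{align*}E(y)&=\coprod_aA(a)\times U(a,y),\\
V_k(y)&=\coprod_gA(a_1)\times\cdots\times A(a_n)\times U(b,y).\end{align*}
Here $a$ runs through the colours, and $g$ runs through the $k$-cells, the profile of $g$ being $(a_1,\dots,a_n;b)$.

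A $0$-cell $g$ is an operation of $\OO$. Its output edge and its $n$ input edges define maps from the corresponding summand of $V_0(y)$ to $E(y)$:
\begin{align*}\delta_0(x_1,\dots,x_n,u)&=\big(g(x_1,\dots,x_n),\,u\big),\\
\delta_i(x_1,\dots,x_n,u)&=\big(x_i,\,u\circ g(x_1,\dots,x_{i-1},-,x_{i+1},\dots,x_n)\big).\end{align*}
Let $\delta:\Ss V_0(y)\to\Ss E(y)$ be the map of spectra given on this summand by $\delta_1+\cdots+\delta_n-\delta_0$.

\begin{prp}\label{resolution}There is a sequence of spectra $L_0\to L_1\to\cdots\to L_d$ such that $L_0$ is the cofibre of $\,\delta$, the cofibre of $L_{k-1}\to L_k$ is $\Sg^{k+1}\Ss V_k(y)$, and $L_d\simeq0$.\end{prp}

\begin{proof}We filter a space of derivations of the initial algebra by the cells of $\OO$. Let $\Alg(\OO')$ be the $\infty$-category of algebras in spectra over an operad $\OO'$, see \cite{Lu}. The functor $\Alg$ takes homotopy colimits of operads to limits. The pushouts in Definition \ref{cell} are homotopy pushouts, being pushouts of cofibrant operads along cofibrations. The initial object of $\Alg(\OO)$ is $R=\Ss A$.

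We first recall the square-zero extension of $R$ by a functor $M:U\to\Sp$. Pairs of spectra form a symmetric monoidal $\infty$-category for the product
$$(X_0,X_1)\otimes(X_0',X_1')=(X_0\otimes X_0',\;X_0\otimes X_1'\oplus X_1\otimes X_0'),$$
obtained from $\NN$-graded spectra by discarding the weights $\geq2$. The free $\OO$-algebra on the $U$-diagram $(0,M)$ has underlying pair $(R,M)$. Applying the lax symmetric monoidal functor $(X_0,X_1)\mapsto X_0\oplus X_1$ gives an algebra $R\oplus M$ over $R$. This construction preserves finite limits in $M$. An operation $g$ acts on the summand with $M$ in the $i$-th place through the unary operations $g(x_1,\dots,-,\dots,x_n)$, and it is zero on the summands with more than one factor $M$.

For a spectrum $H$, let $M_H(a)$ be the spectrum of maps $\Ss U(a,y)\to H$. For $-1\leq k\leq d$, restrict $R$ and $R\oplus M_H$ to $\OO_k$, and put
$$F_k(H)=\Map_{\Alg(\OO_k)/R}(R,\,R\oplus M_H).$$
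The functor $F_k$ preserves finite limits, so we may regard it as an exact functor from spectra to spectra. Since $R$ is the initial $\OO$-algebra, $F_d\simeq0$. At the other end,
$$F_{-1}(H)=\prod_a\Map(R(a),M_H(a))=\Map(\Ss E(y),H).$$

An algebra over $C_n(K)$ consists of spectra $X_0,\dots,X_n$ and a map from $K$ to $\Map(X_1\otimes\cdots\otimes X_n,X_0)$. A morphism consists of maps of spectra, together with a homotopy parametrized by $K$. It follows that lifting a point $\theta$ of $F_{k-1}(H)$ to $F_k(H)$ means the following. For each $k$-cell $g$ we have two maps
$$I^k\lrto\Map\big(R(a_1)\otimes\cdots\otimes R(a_n),\,M_H(b)\big),$$
namely $\theta_b\circ g$ and $\sum_ig(-,\dots,\theta_{a_i},\dots,-)$. A homotopy between them is given on $\partial I^k$, and has to be extended to $I^k$.

For $k=0$, this identifies $F_0(H)$ with the fibre of
$$\delta^*:\Map(\Ss E(y),H)\lrto\Map(\Ss V_0(y),H).$$
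So $F_0$ is corepresented by the cofibre $L_0$ of $\delta$. For $k\geq1$, it identifies the fibre of $F_k(H)\to F_{k-1}(H)$ over zero with $\Omega^{k+1}\Map(\Ss V_k(y),H)$, naturally in $H$. By the Yoneda lemma, corepresentable exact functors are closed under extensions. Hence, by induction, $F_k$ is corepresented by a spectrum $L_k$, and there is a cofibre sequence $L_{k-1}\to L_k\to\Sg^{k+1}\Ss V_k(y)$. Finally, $L_d\simeq0$ because $F_d\simeq0$.\end{proof}

From now on, $A$, $E$ and $V_k$ denote the disjoint unions of $A(y)$, $E(y)$ and $V_k(y)$ over all colours $y$. Taking the sum over $y$, we obtain a map $\delta_*:H_*(V_0)\to H_*(E)$ in $\VV$.

\begin{cor}\label{cokernel}The cokernel $Q$ of $\,\delta_*$ has a filtration $0=Q_0\subset\cdots\subset Q_d=Q$ in $\VV$ such that $Q_k/Q_{k-1}$ is a subquotient of $\,\Sg^kH_*(V_k)$.\end{cor}

\begin{proof}We may fix $y$. The module $Q$ embeds in $H_*(L_0)$. Let $Q_k$ be the kernel of $Q\to H_*(L_k)$. Then $Q_k/Q_{k-1}$ embeds in the kernel of $H_*(L_{k-1})\to H_*(L_k)$, which is a quotient of $\Sg^kH_*(V_k)$.\end{proof}

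\subsection{Axes.}Choose a vertex in each component of $A(a)$ and of $U(a,y)$, taking identities in the components which contain them. Each component of $V_k$ is then a product of pointed connected spaces. We call the inclusions of the factors its \emph{axes}, and we let $H_\ax\subset H_*(V_0)$ be the sum of the reduced homologies of all axes of all components of $V_0$.

For $u\in U(a,y)$, let $\bar u$ be the chosen vertex in the component of $u$. Define maps of spaces
$$A\overset{\iota}{\lrto}E\overset{\epsilon}{\lrto}A,\qquad\iota(x)=(x,\mathrm{id}),\quad\epsilon(x,u)=\bar u(x).$$
Then $\epsilon\iota$ is the identity.

\begin{lma}\label{axes}The composite $\epsilon_*\delta_*$ vanishes on $H_\ax$.\end{lma}

\begin{proof}Consider a component of $V_0$ belonging to a $0$-cell $g$, with coordinates $(x_1,\dots,x_n,u)$. On the axis where only $u$ varies, all the maps $\epsilon\delta_i$ are constant. Consider the axis where only $x_j$ varies. For $i\neq0,j$, the map $\epsilon\delta_i$ is constant on it, because $x_j$ enters only the unary operation, whose component does not change. The maps $\epsilon\delta_j$ and $\epsilon\delta_0$ are given on this axis by the actions of the unary operations
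$$\overline{u\circ g(x_1,\dots,-,\dots,x_n)}\qquad\text{and}\qquad\bar u\circ g(x_1,\dots,-,\dots,x_n).$$
These two operations lie in the same component. So the two maps are homotopic, and their contributions to $\epsilon_*\delta_*$ cancel.\end{proof}

\section{Local finiteness.}

We first reduce all spaces of operations to spaces of constants. Call a cell operad \emph{ample} if each $U(a,y)$ is isomorphic to a union of components of $A(y)$.

\begin{lma}\label{ample}For every cell operad $\,\OO$ of dimension $\leq d$ there is an ample cell operad $\,\OO^+$ of dimension $\leq d$ such that each space of operations of $\,\OO$ is equivalent to a union of components of a space of constants of $\,\OO^+$.\end{lma}

\begin{proof}Attach a nullary $0$-cell $c_{a,i}$ of colour $a$, for each colour $a$ and each $i\in\NN$. An operation of the resulting operad $\OO^+$ is an operation of $\OO$ with some inputs filled by new constants. Thus $\OO^+(\,;y)$ is the disjoint union, over all finite multisets of new constants, of the spaces $\OO(a_1,\dots,a_n;y)/G$. Here the $a_j$ are the colours of the members of the multiset, and $G$ permutes equal members. Every space of operations of $\OO$ occurs in this way.

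Given an element of $\OO^+(a;y)$, replace each $c_{a',i}$ by $c_{a',i+1}$, and fill the input with $c_{a,0}$. This identifies $\OO^+(a;y)$ with a union of components of $\OO^+(\,;y)$.\end{proof}

In the next two propositions, $\OO$ is an ample cell operad of dimension $\leq d$, with $d\geq1$. We let $M$ be the part of $H_*(A)$ of positive degree, and put $P=\bigoplus_{j\geq2}M^{\otimes j}$. Every component of $V_k$ is a finite product of components of $A$. So the K\"unneth formula gives a decomposition in $\VV$,
\begin{equation}\label{split}H_*(V_k)=H_0(V_k)\oplus M_{(k)}\oplus P_{(k)}.\end{equation}
Here $M_{(k)}$, the reduced homology of the axes, is a direct summand of a sum of copies of $M$. The module $P_{(k)}$ is a direct summand of a sum of copies of $P$. Note that $M_{(0)}=H_\ax$.

The first proposition is elementary, and shows the mechanism in its simplest form.

\begin{prp}\label{heights}For $n\geq1$ and $x\in H^n(A)$, one has $x^{p^{nd}}=0$.\end{prp}

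\begin{proof}For $L\in\VV$ and $n>0$, let $v:L_{pn}\to L_n$ be the transpose of $Sq^n$ if $p=2$, and of $P^{n/2}$ if $p$ is odd and $n$ is even. In all other positive degrees we put $v=0$. On the homology of a space, $v$ is the transpose of the $p$-th power. It is natural, it vanishes on suspensions, and by the Cartan formula it acts factorwise on tensor products of modules concentrated in positive degrees. We show by induction on $n$ that the map $v^{nd}$ with values in $M_n$ is zero.

Let $z\in M$ have degree $p^{nd}n$. By Corollary \ref{cokernel}, $v^d$ vanishes on $Q$. So $v^d\iota_*z=\delta_*w$ for some $w\in H_*(V_0)$, and therefore
$$v^{nd}z=\epsilon_*\delta_*\big(v^{(n-1)d}w\big).$$
The element $v^{(n-1)d}w$ has degree $n$. Its component in $P_{(0)}$ is a sum of tensors whose factors have degrees between $1$ and $n-1$ and lie in the image of $v^{(n-1)d}$. This component is zero, by induction if $n>1$, and for reasons of degree if $n=1$. Hence $v^{(n-1)d}w$ belongs to $H_\ax$, and Lemma \ref{axes} gives $v^{nd}z=0$.\end{proof}

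\begin{prp}\label{locallyfinite}The module $H^*(A)$ is locally finite.\end{prp}

\begin{proof}Suppose that it is not. Then $M^*$ is not locally finite, and Lemma \ref{defect} provides an integer $m$ and a quotient $D$ of $\bPhi_m$.

By (\ref{split}) and Lemma \ref{defect}(i), the towers $\bPhi_i(H_*(V_k))$ are pro-zero for $i<m$. By Lemma \ref{Phi}(iv), $\bPhi_m(\Sg^kH_*(V_k))$ is then pro-zero for all $k\geq1$. Since $\bPhi_m$ is exact, Corollary \ref{cokernel} shows that $\bPhi_m(Q)$ is pro-zero, so that $\bPhi_m(\delta_*)$ is an epimorphism of pro-vector spaces. As $D$ is a quotient of $\bPhi_m$, the map $D(\delta_*)$ is an epimorphism too. The map $D(\epsilon_*)$ has the section $D(\iota_*)$. Therefore
$$D(\epsilon_*\delta_*):D(H_*(V_0))\lrto D(H_*(A))=D(M)$$
is an epimorphism.

On the other hand, this map is zero. Indeed, $D$ vanishes on $H_0(V_0)$, the tower $D(P_{(0)})$ is pro-zero by Lemma \ref{defect}(ii), and $\epsilon_*\delta_*$ vanishes on $H_\ax$ by Lemma \ref{axes}. So $D(M)$ is pro-zero, contrary to Lemma \ref{defect}(ii).\end{proof}

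\emph{Proof of Theorem \ref{main}.} Part (i) follows from Lemma \ref{ample} and Proposition \ref{heights}. Suppose that no integer $N$ satisfies (ii). By Lemma \ref{ample} we can then find, for each $i\in\NN$, an ample cell operad $\OO^{(i)}$ of dimension $\leq d$ with total space of constants $A^{(i)}$, a class $x_i\in H^n(A^{(i)})$, and a Steenrod operation $\theta_i$ of degree $>i$, such that $\theta_ix_i\neq0$. The coproduct of the operads $\OO^{(i)}$ is again an ample cell operad of dimension $\leq d$, with total space of constants $A=\coprod_iA^{(i)}$. The class
$$x=(x_i)\in\prod_iH^n(A^{(i)})=H^n(A)$$
satisfies $\theta_ix\neq0$ for all $i$. It thus generates an infinite submodule, which contradicts Proposition \ref{locallyfinite}.\qed

\section{Maps from classifying spaces.}

We begin with two consequences which require no further hypothesis. The first limits what can be encoded in bounded dimension.

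\begin{cor}\label{compression}For each $d$, only finitely many of the spaces $\mathbb{RP}^n$, $\mathbb{CP}^n$ and $SO(n)$ are homotopy retracts of spaces of operations of $\infty$-operads of dimension $\leq d$. None of the spaces $\mathbb{CP}^\infty$, $BU$, $\Omega^\infty\Sg^\infty S^0$, or $BG$ with $G$ a non-trivial finite group, is such a retract for any $d$.\end{cor}

\begin{proof}The spaces of the first list carry mod $2$ classes of degree $1$ or $2$ whose height tends to infinity with $n$. Those of the second list carry non-nilpotent classes of positive degree, at a suitable prime. Apply Theorem \ref{main}(i).\end{proof}

The second consequence concerns the automorphisms of trees. Normality means that they act freely on a dendroidal set. This has no invariant meaning in general, since every dendroidal set has a normal replacement. In finite dimension, the freeness is visible in the homotopy type.

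\begin{cor}\label{free}In a finite-dimensional $\infty$-operad, no non-trivial group of colour-preserving permutations of the inputs has a homotopy fixed point in $\OO(a_1,\dots,a_n;y)$.\end{cor}

\begin{proof}We may assume that the group is $\ZZ/p$. Let $G$ be the group of all colour-preserving permutations. A homotopy fixed point lifts $B\ZZ/p\to BG$ to the space of operations $\OO(a_1,\dots,a_n;y)_{hG}$. Some Chern class of positive degree of the permutation representation of $G$ restricts to a non-nilpotent mod $p$ class of $B\ZZ/p$. This contradicts Theorem \ref{main}(i).\end{proof}

We now come to the Sullivan conjecture. We write $Y^\wedge_p$ for the Bousfield--Kan $p$-completion of a space $Y$.

\begin{thm}\label{sullivan}Let $Y$ be a component of a space of operations of a finite-dimensional $\infty$-operad, for instance of a mapping space of the $\infty$-category presented by a finite-dimensional simplicial set.
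\begin{enumerate}\item[(i)]If $\,\widehat Y$ is the $p$-profinite completion of $\,Y$, then the inclusion of the constant maps $\widehat Y\to\Map(B\ZZ/p,\widehat Y)$ is an equivalence of $p$-profinite spaces.
\item[(ii)]If $H^*(Y)$ is of finite type, then $\Map_*(B\ZZ/p,Y^\wedge_p)$ is contractible.
\item[(iii)]If moreover $Y$ is nilpotent, then $\Map_*(B\ZZ/p,Y)$ is contractible.\end{enumerate}\end{thm}

\begin{proof}By Theorem \ref{main} and (T3), the canonical map $TH^*(Y)\to H^*(Y)$ is an isomorphism. Morel \cite{Mo} showed, without any finiteness assumption, that $TH^*(Y)$ is the continuous cohomology of $\Map(B\ZZ/p,\widehat Y)$. This gives (i).

Lannes \cite[\S3.3]{La} showed that, for spaces $Y$ and $Z$ with cohomology of finite type, a map $B\ZZ/p\times Z\to Y$ which induces an isomorphism $TH^*(Y)\to H^*(Z)$ induces an equivalence $Z^\wedge_p\to\Map(B\ZZ/p,Y^\wedge_p)$. For $Z=Y$ and the projection, this gives (ii). For nilpotent $Y$, the map $\Map_*(B\ZZ/p,Y)\to\Map_*(B\ZZ/p,Y^\wedge_p)$ is an equivalence by \cite[Theorem 1.5]{Mi}, whence (iii).\end{proof}

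As in the work of McGibbon and Neisendorfer \cite{MN} on finite-dimensional spaces, Serre's theorem follows.

\begin{cor}\label{serre}Let $Y$ be as in Theorem \ref{sullivan}. If $\,Y$ is simply connected, has finitely generated homotopy groups and is not contractible, then infinitely many of its homotopy groups are non-zero.\end{cor}

\begin{proof}Otherwise there is a top non-zero group $\pi=\pi_n(Y)$, with $n\geq2$, and a fibre sequence $K(\pi,n)\to Y\to Y'$ in which $Y'$ is $(n-1)$-truncated. Apply $\Map_*(B\ZZ/p,-)$. The resulting base has no homotopy in degrees $\geq n-1$, and the total space is contractible by Theorem \ref{sullivan}(iii). So $\pi_{n-2}$ of the fibre, which is $H^2(B\ZZ/p;\pi)=\pi/p\pi$, vanishes. This holds for every $p$, and $\pi$ is finitely generated, so $\pi=0$.\end{proof}

\begin{rmk}Miller's theorem holds for finite-dimensional complexes with arbitrary fundamental group and arbitrarily many cells. We have not proved the corresponding extension of Theorem \ref{sullivan}(iii). Our argument does not pass to the covering spaces of $Y$, because a covering of a product need not be a product. Whether $\Map_*(B\ZZ/p,Y)$ is always contractible therefore remains open. Also, the proof gives no explicit value for $N(p,d,n)$, in contrast with the bound in Theorem \ref{main}(i).\end{rmk}

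\end{document}
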